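\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal D}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
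\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\numberwithin{equation}{section}

\title[Stable polynomials, Choquet order and Lam\'e operators]
{Stable polynomials and the Choquet order for Lam\'e operators with
arbitrarily many terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea proved a weighted majorization relation between the singularities of a
two-term Lam\'e operator and the zeros of its Van Vleck and Heine-Stieltjes
polynomials. We extend it, with explicit weights, to a class of operators with
any number of terms and complex singularities. The class contains all
non-degenerate hyperbolicity preservers, which answers a problem of Borcea.
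After averaging over the spectrum the relation splits into one for the Van Vleck
zeros and one for the Heine-Stieltjes zeros; this is new already for the
classical second order equation. We also show that the semi-classical limit of
the relation holds for every non-degenerate operator. The main tool is an
extension of the Malamud-Pereira theorem to all homogeneous stable polynomials,
proved by deforming planar triangulations holomorphically.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A {\em higher Lam\'e operator} is a differential operator
\begin{equation}\label{op}
\dd(z)=\sum_{i=0}^{k}Q_i(z)\frac{d^i}{dz^i},\qquad Q_i\in\bC[z],
\end{equation}
of order $k\ge1$ whose {\em Fuchs index} $r=\max_i(\deg Q_i-i)$ is non-negative.
It is {\em non-degenerate} if $Q_k$ has degree $p:=k+r$, and we then normalize it
so that $Q_k(z)=\prod_{l=1}^p(z-\ze_l)$. The associated spectral problem asks for
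polynomials $V$ and $S$ such that
\begin{equation}\label{spec}
\dd(z)S(z)+V(z)S(z)=0,\qquad \deg V\le r,\quad \deg S=n.
\end{equation}
One calls $V$ a {\em Van Vleck polynomial} and $S$ a {\em Heine-Stieltjes
polynomial}. Their zeros will be denoted by $v_i$ and $s_j$, respectively.

The classical theory \cite[\S 6.8]{Sz} is mostly concerned with the case $k=2$ of
the two-term operators
\begin{equation}\label{two}
\dd(z)=Q_k(z)\left(\frac{d^k}{dz^k}
+\sum_{l=1}^p\frac{a_l}{z-\ze_l}\,\frac{d^{k-1}}{dz^{k-1}}\right),
\qquad \ze_l\in\bC,\ a_l>0.
\end{equation}
In that case a theorem of B\^ocher, Klein and P\'olya places all $v_i$ and $s_j$
in the convex hull of the $\ze_l$. Borcea \cite[Theorems 3 and 4]{Bo2} found a
much stronger statement, valid for each $k\ge2$: if $\al=n-k+1+\sum_la_l$, then
\begin{equation}\label{borcea}
\sum_{i=1}^{r}f(v_i)+
\left[1-\left(1-\frac{k-1}{n}\right)\!\left(1-\frac{1}{\al}\right)\right]
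\sum_{j=1}^{n}f(s_j)\le\sum_{l=1}^{p}\left(1-\frac{a_l}{\al}\right)f(\ze_l)
\end{equation}
for all convex $f:\bC\to\bR$. He asked for an extension to non-degenerate
operators \eqref{op} under suitable conditions \cite[Problem 1]{Bo2}. As the
natural test case he singled out the {\em hyperbolicity preserving operators}
(HPOs), that is, the real operators that send every real-rooted polynomial to a
real-rooted polynomial or to $0$.

A good deal has been learned about \eqref{spec} since then. For general
non-degenerate operators Shapiro \cite{Sh1} counted the solutions and localized
their zeros for large $n$, and Holst and Shapiro \cite{HS} described the limiting
distributions of the $s_j$; see also \cite{MR} for $k=2$. When $r=1$, the limits of
the holomorphic moments of all Van Vleck zeros taken together were recently
computed in \cite{Sh2}. For HPOs, Br\"and\'en \cite{Br1} proved an analog of the
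Heine-Stieltjes theorem, including the convex hull property, and Borcea and
Br\"and\'en \cite{BB2} studied the preservation of classical majorization. To our
knowledge, however, \eqref{borcea} has not been extended beyond the operators
\eqref{two}.

The restriction to two terms comes from the method. The proof of \eqref{borcea}
writes the equation in terms of a sum $\sum_i\tau_i/(z-z_i)$ with $\tau_i>0$. It
then applies the weighted form \cite{Bo1} of the theorem of Malamud \cite{Ma} and
Pereira \cite{Pe} that settled the de Bruijn-Springer conjecture. That theorem is
proved by compressing a normal matrix. With three or more terms one is led to
stable polynomials of higher degree instead, and a stable polynomial need not have
any power with a definite determinantal representation \cite{Br2}.

We show that matrices are not needed. By Theorem~\ref{t-main}, whenever the zeros
of $h(w-z_1,\ldots,w-z_N)$, with $h$ homogeneous, always lie in the convex hull of
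the $z_i$, they also satisfy an inequality of de Bruijn-Springer type for all convex
functions on the plane. This improves the results of \cite{Bo2} in three
directions. First, \eqref{borcea} extends to the operators of {\em stable type}
defined below (Theorem~\ref{t-op}). These may have any number of terms and complex
singularities, and they include all non-degenerate HPOs (Corollary~\ref{c-hpo}).
Second, on average over the solutions of given degree, the inequality is the sum
of two separate inequalities, one for the $v_i$ and one for the $s_j$
(Theorem~\ref{t-split}). Third, its limit as $n\to\infty$ requires no hypothesis
on the lower coefficients at all (Theorem~\ref{t-limit}).

The proof of Theorem~\ref{t-main} moves the points $z_i$ and the convex test
function simultaneously, and then applies the maximum principle. It uses Maxwell's
classical correspondence between piecewise affine convex functions and positive
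equilibrium stresses. The equations that define the motion are those of the
fixed-energy harmonic functions of Abrams and Kenyon \cite{AK}, taken here with
complex boundary values. The closest argument known to us is the recent proof of
Schoenberg's quadratic inequality in \cite[\S 2]{Zh}, where the maximum principle
is applied along the affine family $\re z_i+t\im z_i$.

Section~\ref{s2} collects definitions and the known results that we use. The new
theorems are stated and then proved in \S\ref{s3}, and \S\ref{s4} contains some
complements and open questions.

\section{Stable Polynomials and the Choquet Order}\label{s2}

For a non-constant polynomial $P$ let $\calZ(P)$ be its multiset of zeros and let
$\mu_P=(\deg P)^{-1}\sum_{w\in\calZ(P)}\de_w$. When $r=0$, the measure $r\mu_V$ is
understood to be zero. We write $(n)_i=n(n-1)\cdots(n-i+1)$,
$[p]=\{1,\ldots,p\}$ and $\one=(1,\ldots,1)$. The open upper and right half-planes
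are denoted by $\bH$ and $\Pi$.

\begin{definition}
Let $\mu$ and $\nu$ be finite positive measures with compact support in $\bC$. We
write $\mu\prec\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for all convex
$f:\bC\to\bR$. This relation is the {\em Choquet order}.
\end{definition}

For finitely supported probability measures this is the weighted majorization of
\cite{Bo1}. By \cite[Theorem 1]{Bo1}, each such relation below can therefore be
restated in terms of a row stochastic matrix.

\begin{definition}
A polynomial in $N$ variables is {\em stable} if it has no zeros in $\bH^N$.
\end{definition}

For a homogeneous polynomial one may replace $\bH$ by any open half-plane with $0$
on its boundary, in particular by $\Pi$. The following fact is standard.

\begin{lemma}\label{l-stab}
If a polynomial $G(t,y)$ has no zeros in $\Pi\times\Pi^m$, then
$(x+\partial_t)G(t,y)$ has no zeros with $(x,t,y)\in\Pi^{m+2}$.
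\end{lemma}

Indeed, for $y\in\Pi^m$ the zeros of $G(\cdot,y)$ lie outside $\Pi$, so that
$\re(\partial_tG/G)\ge0$ for $t\in\Pi$.

We shall quote two deeper results. The first is due to Borcea and Br\"and\'en
\cite{BB1} and rests on the Helton-Vinnikov theorem \cite{HV}; see also
\cite[Theorem 2.1]{Br1}.

\begin{known}\label{k-bb}
If the operator \eqref{op} is an HPO, then $\sum_iQ_i(z)u^{k-i}$ is a stable
polynomial in $(z,u)$. Every real stable polynomial in $(z,u)$ of total degree $p$
equals $\pm\det(zA+uB+C)$ for some real symmetric $p\times p$ matrices $A,B,C$
with $A$ and $B$ positive semidefinite.
\end{known}

The second is due to Shapiro \cite{Sh1} and to Holst and Shapiro
\cite[Proposition 1, Theorems 2 and 3]{HS}. Here
$C_\mu(w)=\int(w-z)^{-1}d\mu(z)$ is the Cauchy transform of $\mu$.

\begin{known}\label{k-hs}
Let \eqref{op} be non-degenerate, with $k\ge2$ and $Q_0=0$. For all large $n$ the
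solutions of \eqref{spec} have $\deg V=r$, and the zeros of $V$ and $S$ lie in a
bounded set independent of $n$. Suppose that $(V_n,S_n)$ are solutions with
$\deg S_n=n$, and that the monic multiples of $V_n$ converge to $\tilde V$ as
$n\to\infty$ along a subsequence. Then, along this subsequence, $\mu_{S_n}$
converges weakly to a probability measure $\mu$ with $C_\mu^k=\tilde V/Q_k$ almost
everywhere in $\bC$.
\end{known}

The condition $Q_0=0$ is only a normalization, since $Q_0$ can be absorbed in $V$.

\section{Main Results and Proofs}\label{s3}

\subsection{Stable polynomials}\label{ss31}

Let $h\in\bC[x_1,\ldots,x_N]$ be homogeneous of degree $d\ge1$ with $h(\one)=1$.
Put $\pi_i=\partial_ih(\one)$ and, for $\bz=(z_1,\ldots,z_N)\in\bC^N$,
$$h_{\bz}(w)=h(w-z_1,\ldots,w-z_N).$$
This is a monic polynomial of degree $d$, whose zeros we denote by
$w_1,\ldots,w_d$. Euler's identity and the coefficient of $w^{d-1}$ give
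\begin{equation}\label{bary}
\sum_{i=1}^N\pi_i=d,\qquad \sum_{j=1}^dw_j=\sum_{i=1}^N\pi_iz_i.
\end{equation}

\begin{theorem}\label{t-main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $h$ is stable;
\item[(ii)] $\calZ(h_{\bz})\subset\co(z_1,\ldots,z_N)$ for all $\bz\in\bC^N$;
\item[(iii)] all $\pi_i$ are non-negative, and for all $\bz\in\bC^N$ and all
convex $f:\bC\to\bR$,
\begin{equation}\label{main}
\sum_{j=1}^df(w_j)\le\sum_{i=1}^N\pi_if(z_i).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{r-main}
Testing with affine functions and using \eqref{bary}, one sees that the $\pi_i$
are the only weights independent of $\bz$ for which \eqref{main} can hold. The
Malamud-Pereira theorem, in the weighted form of \cite[Theorem 2]{Bo1}, is the case
\begin{equation}\label{mp}
h=\sum_{i=1}^N\tau_i\prod_{j\ne i}x_j,\qquad \tau_i>0,\quad\sum_{i=1}^N\tau_i=1,
\qquad \pi_i=1-\tau_i.
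\end{equation}
For real $\bz$, \eqref{main} follows easily from the monotonicity of the roots of
hyperbolic polynomials \cite{Ga}. The substance of the theorem is the planar case,
where convex functions cannot be built from functions of one linear form.
\end{remark}

\subsection{Lam\'e operators of stable type}\label{ss32}

Fix $1\le k\le p$, points $\ze_1,\ldots,\ze_p\in\bC$, and numbers $a_I$ indexed by
the sets $I\subset[p]$ with $|I|\le k$, where $a_\emptyset=1$. Consider
\begin{equation}\label{opI}
\dd(z)=\sum_{I}a_I\prod_{l\notin I}(z-\ze_l)\,\frac{d^{k-|I|}}{dz^{k-|I|}}.
\end{equation}
This is a non-degenerate operator of Fuchs index $r=p-k$. Conversely, if complex
$a_I$ are allowed, Lagrange interpolation shows that every non-degenerate operator
with distinct $\ze_l$ has this form. The condition $a_l>0$ in \eqref{two} is
generalized as follows.

\begin{definition}
The operator \eqref{opI} is of {\em stable type} if all $a_I\ge0$ and the
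homogeneous polynomial
$$g(t,y_1,\ldots,y_p)=\sum_Ia_I\,t^{k-|I|}\prod_{l\in I}y_l$$
is stable. No condition is imposed on the $\ze_l$.
\end{definition}

\begin{proposition}\label{p-ex}
The following operators are of stable type:
\begin{itemize}
\item[(a)] the two-term operators \eqref{two};
\item[(b)] the operators $P\mapsto(QP^{(k-m)})^{(m)}$, where $0\le m\le k$ and
$Q\in\bC[z]$ is monic of degree $p$;
\item[(c)] the operators \eqref{opI} in which the $a_I$ are the principal minors
of a positive semidefinite $p\times p$ matrix of rank at most $k$;
\item[(d)] all non-degenerate higher Lam\'e operators that are HPOs.
\end{itemize}
\end{proposition}

Let $\la_n=\sum_Ia_I\,(n)_{k-|I|}$, which is the coefficient of $z^{n+r}$ in
$\dd(z)z^n$. For an operator of stable type $\la_n>0$ whenever $n\ge k$. If
$n\ge1$ and $\la_n>0$ we set
\begin{equation}\label{weights}
\om_I=\frac{a_I\,(n)_{k-|I|}}{\la_n},\qquad
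c_l=\sum_{I\not\ni l}\om_I,\qquad
\ka=\sum_I(k-|I|)\,\om_I=n\left(1-\frac{\la_{n-1}}{\la_n}\right).
\end{equation}
Note that $\sum_I\om_I=1$ and $\sum_lc_l=r+\ka$.

\begin{theorem}\label{t-op}
Let $\dd(z)$ be of stable type and let $n\ge1$ satisfy $\la_n>0$. For every
$P\in\bC[z]$ of degree $n$,
\begin{equation}\label{allP}
(n+r)\mu_{\dd P}\prec(n-\ka)\mu_P+\sum_{l=1}^pc_l\de_{\ze_l}.
\end{equation}
In particular, every solution of \eqref{spec} satisfies
\begin{equation}\label{lame}
\sum_{i=1}^rf(v_i)+\left(1-\frac{\la_{n-1}}{\la_n}\right)\sum_{j=1}^nf(s_j)
\le\sum_{l=1}^pc_lf(\ze_l)
\end{equation}
for all convex $f:\bC\to\bR$.
\end{theorem}

For the operator \eqref{two} one has $\la_n=(n)_{k-1}\al$ and
$\om_{\{l\}}=a_l/\al$, so \eqref{lame} becomes \eqref{borcea}. Together with
Proposition~\ref{p-ex}(d), the theorem settles the case proposed in \cite{Bo2}.

\begin{corollary}\label{c-hpo}
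Let $\dd(z)$ be a non-degenerate higher Lam\'e operator that is an HPO, and let
$n\ge k$. There are weights $c_l$ with $(n)_k/\la_n\le c_l\le1$ such that
\eqref{lame} holds for all solutions of \eqref{spec} and all convex $f$.
\end{corollary}

If \eqref{allP} is to hold for all $P$ and all positions of the singularities, then
neither its weights nor its hypothesis can be improved. For the weights this
follows from Remark~\ref{r-main}. For the hypothesis we have the following
converse.

\begin{proposition}\label{p-conv}
Let $a_I\in\bC$ with $a_\emptyset=1$. Suppose that for all large $n$, all
$\ze\in\bC^p$ and all $P$ of degree $n$ the operator \eqref{opI} satisfies
$\calZ(\dd P)\subset\co\calZ(Q_kP)$. Then it is of stable type.
\end{proposition}

\subsection{Separating the two families of zeros}\label{ss33}

Let $\dd(z)$ be of stable type, with $r\ge1$ and $n\ge k$. If $S$ is taken monic,
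then \eqref{spec} is a polynomial system in the coefficients of $V$ and $S$. It has
$M=\binom{n+r}{r}$ solutions counted with multiplicity; see \cite{Sh1} or
Lemma~\ref{l-trace} below. Let $\bar\mu_V$ and $\bar\mu_S$ be the averages of
$\mu_V$ and $\mu_S$ over these solutions, and put
$\nu_I=(p-|I|)^{-1}\sum_{l\notin I}\de_{\ze_l}$.

\begin{theorem}\label{t-split}
Under these assumptions,
\begin{equation}\label{split}
\bar\mu_V\prec\sum_I\om_I\nu_I\qquad\text{and}\qquad
\ka\,\bar\mu_S\prec\sum_I(k-|I|)\,\om_I\nu_I.
\end{equation}
In particular, if $a_I$ depends only on $|I|$, then $\bar\mu_V\prec\mu_{Q_k}$ and
$\bar\mu_S\prec\mu_{Q_k}$.
\end{theorem}

Adding $r$ times the first relation in \eqref{split} to the second gives exactly
the average of \eqref{lame}. In the classical case the result reads as follows.

\begin{corollary}\label{c-class}
Consider \eqref{two} with $k=2$, $p\ge3$ and $n\ge2$, and let $a=\sum_la_l$. Then
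\begin{align*}
\bar\mu_V&\prec\frac1{n-1+a}\sum_{l=1}^p
\left(\frac{n-1}{p}+\frac{a-a_l}{p-1}\right)\de_{\ze_l},\\
\bar\mu_S&\prec\frac1{2n-2+a}\sum_{l=1}^p
\left(\frac{2n-2}{p}+\frac{a-a_l}{p-1}\right)\de_{\ze_l}.
\end{align*}
\end{corollary}

\begin{remark}
If $\dd(z)=Q_k(z)\,d^k/dz^k$, the $\ze_l$ are distinct and $n=k$, then $S$ runs
through all monic divisors of $Q_k$ of degree $k$. In this example \eqref{lame} and
both relations in \eqref{split} are equalities. It also shows that \eqref{split}
fails in general for individual solutions.
\end{remark}

\subsection{The semi-classical regime}\label{ss34}

For the operators \eqref{two}, the next relation was obtained in
\cite[Corollaries 2 and 5]{Bo2}. It holds without any positivity assumption.

\begin{theorem}\label{t-limit}
Let $\dd(z)$ be an arbitrary non-degenerate higher Lam\'e operator with $k\ge2$
and $Q_0=0$, and let $\tilde V$ and $\mu$ be as in Theorem~\ref{k-hs}. Then
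$$r\mu_{\tilde V}+k\mu\prec p\,\mu_{Q_k}.$$
\end{theorem}

\subsection{Proofs}\label{ss35}

\begin{proof}[Proof of Theorem~\ref{t-main}]
A point $w$ lies outside $\co(z_1,\ldots,z_N)$ exactly when all $w-z_i$ lie in one
open half-plane with $0$ on its boundary. Hence (i) and (ii) are equivalent. To get
(ii) from (iii), let $f$ be the distance to the convex hull.

Now assume (i) and (ii). If $\bz$ is the $i$-th coordinate vector, then
$w_j\in[0,1]$, so $\pi_i\ge0$ by \eqref{bary}. Put
$$\calD(\bz,f)=\sum_{j=1}^df(w_j)-\sum_{i=1}^N\pi_if(z_i).$$
By \eqref{bary}, $\calD(\bz,f)$ does not change when a real affine function is added
to $f$. We prove the following statement by induction on $N\ge3$.

\smallskip
\noindent$(\mathrm A_N)$\quad{\em Let $h$ be a homogeneous stable polynomial in $N$
variables with $h(\one)=1$. Suppose that $z_1,z_2,z_3$ are the corners of a
non-degenerate triangle $K$ containing all $z_i$. Then $\calD(\bz,f)\le0$ for every
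continuous convex $f:K\to\bR$.}
\smallskip

This implies (iii), because one can always adjoin three variables on which $h$ does
not depend. For $N=3$ we may assume that $f$ vanishes at the corners. Then
$f\le0$ on $K$, and $(\mathrm A_3)$ follows from (ii). So let $N\ge4$, assume
$(\mathrm A_{N-1})$, and suppose that $\calD(\bz^0,f)>0$ for some $h$, $\bz^0$ and
$f$ as in $(\mathrm A_N)$.

\smallskip
{\em Step 1: reduction to a triangulation.}
After a substitution $w\mapsto aw+b$ and a relabelling of the corners,
$z^0_1=0$, $z^0_2=1$ and $z^0_3\in\bH$. By moving $z^0_4,\ldots,z^0_N$ slightly
within $K$, we arrange that no three of the $N$ points are collinear and no four
are concyclic. Next we add $\eps|w|^2$ to $f$, with $\eps>0$ small. Then $f$ is
strictly convex. For all but finitely many $\eps$, no four of the points
$(z_i^0,f(z_i^0))\in\bC\times\bR$ are coplanar, since this is true of the points
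$(z_i^0,|z_i^0|^2)$. These small changes preserve the inequality $\calD>0$.

Let $F:K\to\bR$ be the function whose graph is the lower boundary of the convex hull
of the points $(z_i^0,f(z_i^0))$. Then $F\ge f$, with equality at each $z_i^0$, so
$\calD(\bz^0,F)>0$. The maximal regions on which $F$ is affine form a triangulation
$\calT$ of $K$ with vertex set $\{z_1^0,\ldots,z_N^0\}$. The three sides of $K$ are
edges of $\calT$, and we call the remaining edges {\em inner}. Subtracting an affine
function, we make $F$ vanish at the corners.

Let $\ell_T$ be the affine function that agrees with $F$ on the triangle $T$. Let
$ij$ be an inner edge, directed from $i$ to $j$, with the triangle $T$ on its left
and $T'$ on its right. The difference $\ell_T-\ell_{T'}$ vanishes on the edge and
is positive to its left. Hence at $\bz=\bz^0$ we have
\begin{equation}\label{jump}
\ell_T(w)-\ell_{T'}(w)=q_{ij}\im\frac{w-z_i}{z_j-z_i}
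\end{equation}
with constants $q_{ij}=q_{ji}>0$. Summing \eqref{jump} over the neighbors $j$ of a
vertex $i\ge4$ gives
\begin{equation}\label{equil}
\sum_{j\sim i}\frac{q_{ij}}{z_j-z_i}=0,\qquad 4\le i\le N.
\end{equation}

\smallskip
{\em Step 2: the deformation.}
From now on the combinatorial type of $\calT$ and the numbers $q_{ij}$ are fixed.
Let $\Omega$ be the set of all $\bz=(0,1,z_3,\ldots,z_N)$ with $z_3\in\bH$ for which
every triangle of $\calT$ is non-degenerate and has the same orientation as at
$\bz^0$. We regard $\Omega$ as an open subset of $\bC^{N-2}$. Let $X\subset\Omega$
be the analytic set defined by the $N-3$ holomorphic equations \eqref{equil}. Then
$\bz^0\in X$, and $X$ has complex dimension at least one at each of its points.

For $\bz\in\Omega$ the triangles form a triangulation of $K_{\bz}=\co(0,1,z_3)$. To
see this, consider the piecewise affine map $\varphi:K\to\bC$ with
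$\varphi(z_i^0)=z_i$. It maps $\partial K$ homeomorphically onto $\partial K_{\bz}$
and preserves the orientation of each triangle. So for a point that is not on the
image of an edge, the number of preimages equals the winding number of
$\partial K_{\bz}$, which is $1$ inside $K_{\bz}$ and $0$ outside. Moreover,
$\varphi$ is open on the interior of $K$: adjacent triangles are mapped to opposite
sides of their common edge, and the image angles at a vertex $i\ge4$ add up to a
positive multiple of $2\pi$. These two facts show that $\varphi$ is a bijection onto
$K_{\bz}$.

Let $\bz\in X$. By \eqref{equil}, the right-hand sides of \eqref{jump} add up to
zero around each vertex $i\ge4$. As $K_{\bz}$ is simply connected, there are
affine functions $\ell_T$ satisfying \eqref{jump} for all inner edges, and they are
unique up to a common affine summand. They fit together to form a continuous
function $F_{\bz}$ on $K_{\bz}$. Since $q_{ij}>0$, this function is convex on every
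segment that avoids the vertices, and hence it is convex. Thus
$F_{\bz}=\max_T\ell_T$ on $K_{\bz}$. We fix the common summand by requiring that
$F_{\bz}$ vanish at the corners. Then $F_{\bz}\le0$ on $K_{\bz}$, $F_{\bz}=0$ on
$\partial K_{\bz}$, the $\ell_T$ depend continuously on $\bz$, and $F_{\bz^0}=F$.
Therefore
$$\Psi(\bz)=\calD(\bz,F_{\bz})$$
is a continuous function on $X$ with $\Psi(\bz^0)>0$.

\smallskip
{\em Step 3: subharmonicity.}
Fix a triangle $T_0$, and join each $T$ to $T_0$ by a fixed chain of adjacent
triangles. Adding the relations \eqref{jump} along the chain, we get
$\ell_T(w)-\ell_{T_0}(w)=\im L_T(w,\bz)$ for $\bz\in X$, where $L_T$ is holomorphic
on $\bC\times\Omega$. For each $i$ choose a triangle $T(i)$ with vertex $i$. Since
$\Psi(\bz)=\calD(\bz,F_{\bz}-\ell_{T_0})$, we have
\begin{equation}\label{psh}
\Psi(\bz)=\sum_{j=1}^d\max_T\,\im L_T(w_j,\bz)
-\sum_{i=1}^N\pi_i\im L_{T(i)}(z_i,\bz).
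\end{equation}
Suppose that $\xi\mapsto\bz(\xi)$ is a holomorphic map from a disk to $X$ along
which the zeros $w_j$ can be labelled holomorphically. Then the first sum in
\eqref{psh} is a sum of maxima of harmonic functions of $\xi$, and the second sum is
harmonic. So $\Psi(\bz(\xi))$ is subharmonic.

\smallskip
{\em Step 4: for each $\eta>0$ the set $X_\eta=\{\bz\in X:\Psi(\bz)\ge\eta\}$ is
compact.}
Let $q$ be the sum of the $q_{ij}$ over all inner edges. For a side $e$ of
$K_{\bz}$ let $|e|$ be its length and $\dist_e$ the distance to the line through
$e$. If $T$ is the triangle containing $e$, then $\ell_T=-\gamma_e\dist_e$ on
$K_{\bz}$ for some $\gamma_e\ge0$. For every triangle $T$, the outward flux of the
constant field $\nabla\ell_T$ through $\partial T$ is zero. In the sum of these
fluxes an inner edge contributes $-q_{ij}$, by \eqref{jump}, and a side contributes
$|e|\gamma_e$. Hence $\sum_e|e|\gamma_e=q$, and for each side $e$,
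\begin{equation}\label{bound}
-\frac{q}{|e|}\dist_e(w)\le F_{\bz}(w)\le0,\qquad w\in K_{\bz}.
\end{equation}
The area of $K_{\bz}$ is $\frac12\im z_3$, so $\dist_e\le(\im z_3)/|e|$ on
$K_{\bz}$. All $w_j$ lie in $K_{\bz}$ by (ii). Taking for $e$ the longest side, we
obtain
$$\Psi(\bz)\le d\max_{K_{\bz}}|F_{\bz}|\le\frac{d\,q\,\im z_3}{\max(1,|z_3|^2)}.$$
Thus $z_3$ stays in a compact subset of $\bH$ as $\bz$ runs through $X_\eta$.

By \eqref{bound} there is then a constant $C$ such that
$F_{\bz}\ge-C\dist(\cdot,\partial K_{\bz})$ for all $\bz\in X_\eta$. A convex function
that satisfies this bound and vanishes on $\partial K_{\bz}$ is $C$-Lipschitz,
because on each chord of $K_{\bz}$ its slope is largest in modulus at an endpoint.
So the coefficients of the $\ell_T$ are bounded on $X_\eta$.

Every sequence in $X_\eta$ therefore has a subsequence along which $\bz\to\bz^*$ and
$\ell_T\to\ell_T^*$ for all $T$. Here $z_3^*\in\bH$, and all $z_i^*$ lie in
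$\co(0,1,z_3^*)$. The convex function $F^*=\max_T\ell_T^*$ satisfies
$\calD(\bz^*,F^*)\ge\eta$, and $F^*(z_i^*)=\ell_T^*(z_i^*)$ whenever $i$ is a vertex
of $T$. If $\bz^*\in\Omega$, then $\bz^*\in X_\eta$, as required.

Otherwise some triangle with vertices $a,b,c$ degenerates at $\bz^*$, say
$z_a^*=\theta z_b^*+(1-\theta)z_c^*$ with $0\le\theta\le1$. We may assume that
$a\ge4$. Indeed, a corner is an extreme point, so if $a\le3$ then $z_a^*$ coincides
with $z_b^*$ or $z_c^*$, say with $z_b^*$. Then $b\ge4$, and we exchange $a$ and $b$
and take $\theta=1$. Since $F^*$ agrees with a single affine function at the three
points,
$$F^*(z_a^*)=\theta F^*(z_b^*)+(1-\theta)F^*(z_c^*).$$
Now substitute $x_a=\theta x_b+(1-\theta)x_c$ in $h$ and delete the point $z_a^*$.
This gives a homogeneous stable polynomial in $N-1$ variables with value $1$ at
$\one$. The polynomial $h_{\bz^*}$ is unchanged, while $\pi_b$ and $\pi_c$ become
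$\pi_b+\theta\pi_a$ and $\pi_c+(1-\theta)\pi_a$. Hence $\calD(\bz^*,F^*)$ is
unchanged too. By $(\mathrm A_{N-1})$ it is at most $0$, a contradiction.

\smallskip
{\em Step 5: the maximum principle.}
By Step 4, $\Psi$ attains a positive maximum on $X$, and the set $Y$ where it does
so is compact. Choose $\bz^*\in Y$ of largest Euclidean norm. Since $X$ has positive
dimension at $\bz^*$, there is a non-constant holomorphic map $\xi\mapsto\bz(\xi)$
from a disk about $0$ to $X$ with $\bz(0)=\bz^*$ (see, e.g., \cite{Ch}). By
Puiseux's theorem, after replacing $\xi$ by a power of $\xi$ and shrinking the disk,
the zeros of $h_{\bz(\xi)}$ are holomorphic in $\xi$. By Step 3, $\Psi(\bz(\xi))$ is
subharmonic. It has a maximum at $0$, so it is constant, and $\bz(\xi)\in Y$ for all
$\xi$. But then $\sum_i|z_i(\xi)|^2$ also has a maximum at $0$, which is impossible
for a non-constant holomorphic map. This contradiction proves $(\mathrm A_N)$.
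\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-op}]
Since $\Pi$ is invariant under inversion, the polynomial
$$G(t,y)=y_1\cdots y_p\,g(t,1/y_1,\ldots,1/y_p)
=\sum_Ia_I\,t^{k-|I|}\prod_{l\notin I}y_l$$
has no zeros in $\Pi^{p+1}$. Let $e_m$ be the $m$-th elementary symmetric
polynomial in $x_1,\ldots,x_n$, with $e_m=0$ for $m<0$, and define
\begin{equation}\label{h}
\begin{split}
h(x,y)&=\frac1{\la_n}\prod_{j=1}^n(x_j+\partial_t)\,G(t,y)\Big|_{t=0}\\
&=\frac1{\la_n}\sum_Ia_I\,(k-|I|)!\,e_{n-k+|I|}(x)\prod_{l\notin I}y_l.
\end{split}
\end{equation}
This polynomial is homogeneous of degree $n+r$. Its $I$-th term has the value
$\om_I$ at $\one$, so $h(\one)=1$. Apply Lemma~\ref{l-stab} $n$ times and let
$t\to0$ in $\Pi$. By Hurwitz' theorem, $h$ has no zeros in $\Pi^{n+p}$, so it is
stable. Its partial derivatives at $\one$ are
$$\frac{\partial h}{\partial x_j}(\one)=\sum_I\om_I\frac{n-k+|I|}{n}=1-\frac\ka n,
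\qquad\frac{\partial h}{\partial y_l}(\one)=c_l.$$
If $P(w)=\prod_j(w-u_j)$, then $P^{(i)}(w)=i!\,e_{n-i}(w-u_1,\ldots,w-u_n)$. Hence
\begin{equation}\label{hz}
\dd P=\la_nh_{\bz},\qquad \bz=(u_1,\ldots,u_n,\ze_1,\ldots,\ze_p),
\end{equation}
and \eqref{allP} follows from Theorem~\ref{t-main}. For a solution of
\eqref{spec}, the zeros of $\dd S$ are the $v_i$ together with the $s_j$. This gives
\eqref{lame}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-ex}]
In case (a), $g=t^{k-1}(t+\sum_la_ly_l)$ is clearly stable.

In case (b), Leibniz' rule gives $a_I=(m)_{|I|}$, so
$g=t^{k-m}\prod_l(1+y_l\partial_t)\,t^m$. Since
$1+y_l\partial_t=y_l(y_l^{-1}+\partial_t)$, Lemma~\ref{l-stab} shows that $g$ is
stable.

In case (c), write the matrix as $EE^*$ with $E$ of size $p\times k$. Then
$g=\det(t\,\mathrm{Id}_k+E^*\diag(y)E)$. For $(t,y)\in\bH^{p+1}$ the matrix inside
the determinant has positive definite imaginary part, so it is invertible.

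In case (d), the polynomial $\sum_iQ_i(z)u^{k-i}$ has total degree $p$, and its
coefficient of $z^p$ is $1$. In the representation of Theorem~\ref{k-bb} the sign is
therefore $+$, and $A$ is positive definite with $\det A=1$. By a congruence we may
take $A=\mathrm{Id}_p$ and $C$ diagonal. Setting $u=0$ shows that
$C=-\diag(\ze_1,\ldots,\ze_p)$, up to order. Expansion of the determinant gives
$$\sum_{i=0}^kQ_i(z)u^{k-i}
=\sum_{I\subset[p]}\det(B_I)\,u^{|I|}\prod_{l\notin I}(z-\ze_l),$$
where the $B_I$ are the principal submatrices of $B$. The left-hand side has degree
at most $k$ in $u$, and all the minors are non-negative. So they vanish for $|I|>k$,
and $B$ has rank at most $k$. Thus (d) is a special case of (c).
\end{proof}

Corollary~\ref{c-hpo} follows, since $\om_\emptyset\le c_l\le1$.

\begin{proof}[Proof of Proposition~\ref{p-conv}]
For large $n$ we have $\la_n\ne0$, so $h$ is defined by \eqref{h} and satisfies
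\eqref{hz}. By the hypothesis and Theorem~\ref{t-main}, $h$ is stable. Put $x_j=n/t$
for all $j$ and replace each $y_l$ by $1/y_l$. This shows that
$\sum_Ia_I\,(n)_{k-|I|}(t/n)^{k-|I|}\prod_{l\in I}y_l$ has no zeros in $\Pi^{p+1}$.
As $n\to\infty$ these polynomials tend to $g$, which is therefore stable by Hurwitz'
theorem. The non-zero coefficients of a homogeneous stable polynomial all have the
same argument \cite[Theorem 6.1]{COSW}. As $a_\emptyset=1$, we get $a_I\ge0$.
\end{proof}

For Theorem~\ref{t-split} we need the barycenter of all the Van Vleck zeros. The
count of solutions in the next lemma goes back to Heine and Shapiro \cite{Sh1}.

\begin{lemma}\label{l-trace}
Fix $n\ge0$, $r\ge1$ and numbers $\rho_0,\ldots,\rho_n$ with $\rho_n=1$ and
$\rho_m\ne1$ for $m<n$. Define a linear map $A$ on polynomials of degree at most
$n$ by
$$Az^m=\rho_mz^{m+r}+\sum_{j=1}^{m+r}b_{m,j}z^{m+r-j},\qquad b_{m,j}\in\bC.$$
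Regard $AS=WS$ as a system of equations for the coefficients of
$$S=z^n+\si_1z^{n-1}+\cdots+\si_n,\qquad W=z^r+\tau_1z^{r-1}+\cdots+\tau_r.$$
This system has $\binom{n+r}{r}$ solutions counted with multiplicity. The products
of $W(w)$ and of $S(w)$ over all solutions are polynomials in $w$ and the $b_{m,j}$.
The sum of $\tau_1$ over all solutions equals
\begin{equation}\label{trace}
\sum_{m=0}^n\binom{m+r-1}{m}b_{m,1}.
\end{equation}
\end{lemma}

\begin{proof}
Give $\si_j$, $\tau_j$ and $b_{m,j}$ the weight $j$. For $1\le i\le n+r$, the
coefficient $E_i$ of $z^{n+r-i}$ in $AS-WS$ is homogeneous of weight $i$, and the
system is $E_1=\cdots=E_{n+r}=0$. Consider a solution with $b=0$, and let $z^m$ be
the lowest power occurring in $S$. Then $z^{m+r}$ divides $AS=WS$, so $W=z^r$ and
$\rho_m=1$. Hence $m=n$, and $\si$ and $\tau$ vanish.

The $b_{m,j}$ and the $E_i$ thus form a homogeneous system of parameters in
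$\bC[b,\si,\tau]$. Since a polynomial ring is Cohen-Macaulay, the quotient
$\bC[b,\si,\tau]/(E_1,\ldots,E_{n+r})$ is a graded free $\bC[b]$-module. Comparison
of Hilbert series shows that its rank is $(n+r)!/(n!\,r!)$ (see, e.g.,
\cite[\S 3]{St}). The trace and the determinant of multiplication by an element of
this module are polynomials in $b$. For each fixed $b$ they equal the sum and the
product of the values of that element at the solutions, counted with multiplicity
\cite[Ch.~4, \S 2]{CLO}. This proves the first two assertions.

The trace of $\tau_1$ has weight $1$, so it is a linear form in the numbers
$b_m:=b_{m,1}$. To compute it we may assume that $b_{m,j}=0$ for $j\ge2$ and that
the $b_m$ are distinct. If $n=0$, then $W=A1$ and $\tau_1=b_0$. If $r=1$, the system
says that $(A-z)S=\tau_1S$. On polynomials of degree at most $n$ the map $A-z$ is
triangular, with eigenvalues $b_0,\ldots,b_n$. Its eigenvectors have degree exactly
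$n$, because $\rho_m\ne1$ for $m<n$. So \eqref{trace} holds in both cases.

If $n\ge1$ and $r\ge2$, then $E_{n+r}=-\si_n\tau_r$. By additivity of intersection
multiplicities, the multiset of solutions is the union of the two multisets
obtained by replacing the last equation with $\si_n=0$ and with $\tau_r=0$. The
first is the problem for $z^{-1}Az$, with parameters $(n-1,r)$ and coefficients
$b_1,\ldots,b_n$. The second is the problem for $z^{-1}A$, with parameters
$(n,r-1)$ and coefficients $b_0,\ldots,b_n$. By induction on $n+r$, the coefficient
of $b_m$ in the trace is
$\binom{m+r-2}{m-1}+\binom{m+r-2}{m}=\binom{m+r-1}{m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-split}]
Keep the $a_I$ fixed and let $\ze$ vary in $\bC^p$. Since $n\ge k$, we have
$\la_m<\la_n$ for $m<n$. So Lemma~\ref{l-trace} applies to $A=\dd/\la_n$, with
$V=-\la_nW$. The products
$$\calW(w;\ze)=\prod W(w),\qquad\calS(w;\ze)=\prod S(w)$$
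over the $M$ solutions are polynomials in $(w,\ze)$, monic in $w$.

The problem is covariant under the substitutions $z\mapsto az+b$,
$\ze_l\mapsto a\ze_l+b$ with $a\ne0$. These act by invertible affine changes of the
unknowns and invertible linear changes of the equations, so they preserve
multiplicities. Hence $\calW(aw+b;a\ze+b\one)=a^{rM}\calW(w;\ze)$, and likewise for
$\calS$ with the exponent $nM$. Each of the two products is therefore of the form
$h(w-\ze_1,\ldots,w-\ze_p)$, with $h$ homogeneous and $h(\one)=1$.

Apply \eqref{lame} to the distance function of $\co(\ze_1,\ldots,\ze_p)$. Since
$\la_{n-1}<\la_n$, all zeros of $\calW$ and $\calS$ lie in this convex hull. Thus
both products satisfy condition (ii) of Theorem~\ref{t-main}, and hence also (iii).
By \eqref{bary}, the weights in (iii) are the coefficients of the $\ze_l$ in the sum
of the zeros. It only remains to compute the barycenters of $\bar\mu_V$ and
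$\bar\mu_S$ as linear forms in $\ze$.

From \eqref{opI} we have
$b_{m,1}=-\la_n^{-1}\sum_Ia_I\,(m)_{k-|I|}\sum_{l\notin I}\ze_l$. Moreover,
$$\sum_{m=0}^n\binom{m+r-1}{m}(m)_i
=\frac{(r+i-1)!}{(r-1)!}\sum_{m=0}^n\binom{m+r-1}{r+i-1}
=\frac{r}{r+i}\,M\,(n)_i.$$
We use this with $i=k-|I|$, so that $r+i=p-|I|$. As the zeros of $W$ add up to
$-\tau_1$, formula \eqref{trace} yields
$$\int z\,d\bar\mu_V=\sum_I\frac{\om_I}{p-|I|}\sum_{l\notin I}\ze_l.$$
For affine $f$ the relation \eqref{lame} is an equality. Averaging it, we get
$$r\int z\,d\bar\mu_V+\ka\int z\,d\bar\mu_S=\sum_I\om_I\sum_{l\notin I}\ze_l,$$
and therefore
$$\ka\int z\,d\bar\mu_S=\sum_I\om_I\frac{k-|I|}{p-|I|}\sum_{l\notin I}\ze_l.$$
These are the weights in \eqref{split}. If $a_I$ depends only on $|I|$, they do not
depend on $l$, which gives the last assertion.
\end{proof}

Corollary~\ref{c-class} is the case $\om_\emptyset=(n-1)/(n-1+a)$,
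$\om_{\{l\}}=a_l/(n-1+a)$.

\begin{proof}[Proof of Theorem~\ref{t-limit}]
It is enough to consider smooth convex $f$. Choose $R$ so that the disk
$D=\{|w|\le R\}$ contains the zeros of $Q_k$, of $\tilde V$ and of the $S_n$. Let
$\phi$ be a smooth function with compact support that equals $f$ on $D$, and let
$dA$ denote area measure.

Let $\nu=\sum_i\tau_i\de_{z_i}$ be a finitely supported probability measure on $D$.
Then $C_\nu(w)=h_{\bz}(w)/\prod_i(w-z_i)$, with $h$ as in \eqref{mp}. By
\eqref{main},
\begin{equation}\label{cauchy}
\frac1{2\pi}\int\log|C_\nu|\,\Delta\phi\,dA
=\sum_jf(w_j)-\sum_if(z_i)\le-\int f\,d\nu.
\end{equation}
(For a single atom this is a trivial equality.) We cannot pass to the limit in
\eqref{cauchy} directly, for lack of a lower bound on $|C_\nu|$. So we apply it to
$\nu=(1-\eps)\mu_{S_n}+\eps\de_\xi$, where $0<\eps<1/2$, and average over the circle
$|\xi|=R$. By Jensen's formula, the mean of $\log|a+\eps/(w-\xi)|$ over this circle
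is
$$u_\eps(a,w)=\log\max(R|a|,|aw+\eps|)-\log\max(R,|w|).$$
Consequently,
\begin{equation}\label{avg}
\frac1{2\pi}\int u_\eps\big((1-\eps)C_{\mu_{S_n}}(w),w\big)\,\Delta\phi\,dA
\le-(1-\eps)\int f\,d\mu_{S_n}+\eps\max_D|f|.
\end{equation}

We have $\max(R|a|,|aw+\eps|)\ge\eps R/(R+|w|)$. So for fixed $\eps$ the function
$u_\eps$ is Lipschitz in $a$, uniformly for $w$ in the support of $\phi$. Weak
convergence of measures on $D$ implies convergence of their Cauchy transforms in
$L^1_{\mathrm{loc}}$. Hence \eqref{avg} remains true with $\mu$ in place of
$\mu_{S_n}$.

Now let $\eps\to0$. The functions $u_\eps((1-\eps)C_\mu(w),w)$ tend to
$\log|C_\mu(w)|$ almost everywhere. On the support of $\phi$ they lie between
$\log|C_\mu|-c$ and $\log(1+|C_\mu|)+c$, with $c$ independent of $\eps$. By
Theorem~\ref{k-hs}, $\log|C_\mu|=k^{-1}\log|\tilde V/Q_k|$ almost everywhere, so both
bounds are locally integrable. Dominated convergence gives
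$$\frac1k\Bigg(\sum_{v\in\calZ(\tilde V)}f(v)-\sum_{l=1}^pf(\ze_l)\Bigg)
=\frac1{2\pi}\int\log|C_\mu|\,\Delta\phi\,dA\le-\int f\,d\mu,$$
which is the assertion.
\end{proof}

\section{Further Results and Related Problems}\label{s4}

\subsection*{1.}
The thermodynamic limit of \cite{Bo2} also extends to operators of stable type.
Suppose that $n\ge k$ and that all $\ze_l$ lie in a compact convex set $K$. Then
the $s_j$ lie in $K$ too. Since $c_l\le1$ and $\ka+\sum_l(1-c_l)=k$, the inequality
\eqref{lame} gives
$$\sum_{i=1}^rf(v_i)\le\sum_{l=1}^pf(\ze_l)+k\max_K|f|,$$
uniformly in $n$ and in the $a_I$. So if $k$ and $K$ are fixed and $p\to\infty$,
any joint weak limit $(\mu',\mu'')$ of the pairs $(\mu_V,\mu_{Q_k})$ satisfies
$\mu'\prec\mu''$.

The choice $f(w)=|w|^m$, $m\ge1$, turns each of our relations into a moment
inequality. We state no analogs of the inequalities for logarithmic potentials in
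\cite{Bo2}, because $w\mapsto-\log|z-w|$ is not convex on any open subset of the
plane.

\subsection*{2.}
Theorem~\ref{t-main} has a probabilistic form. A random $d$-element subset $B$ of
$[N]$ is {\em strongly Rayleigh} \cite{BBL} if $\mathbb E\prod_{i\in B}x_i$ is
stable. The theorem says that this is the case if and only if, for all
$\bz\in\bC^N$ and all convex $f$, the zeros $w_j$ of
$\mathbb E\prod_{i\in B}(w-z_i)$ satisfy
$$\sum_{j=1}^df(w_j)\le\mathbb E\sum_{i\in B}f(z_i).$$

\subsection*{3.}
The representation \eqref{opI} is in general not unique, and
Proposition~\ref{p-conv} concerns all positions of the $\ze_l$ at once. For a single
operator with non-real singularities the following question remains.

\begin{problem}
Let $\dd(z)$ be non-degenerate, and suppose that
$\calZ(\dd P)\subset\co\calZ(Q_kP)$ for all $P$ of degree at least $k$. Does
\eqref{allP} hold with $\sum_lc_l\de_{\ze_l}$ replaced by some positive measure on
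$\co\calZ(Q_k)$ that depends only on $\dd(z)$ and $n$?
\end{problem}

Our proof of Theorem~\ref{t-limit} gives no rate of convergence.

\begin{problem}
For an arbitrary non-degenerate operator, how fast does the supremum of
$$\sum_{i=1}^rf(v_i)+\frac kn\sum_{j=1}^nf(s_j)-\sum_{l=1}^pf(\ze_l),$$
taken over all solutions of degree $n$ and all convex $1$-Lipschitz $f$, tend to
zero?
\end{problem}

\end{document}
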